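\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Optimal Relations between Heat Exchange and R\'enyi Divergences at Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei's identity between the statistics of exchanged heat and the R\'enyi divergences neglects the work needed to make and break the thermal contact. We determine what remains of it at arbitrary coupling. For a bounded coupling with analytic switching, the logarithms of the two sides differ by at most a classical term proportional to the coupling norm plus a quantum term proportional to the R\'enyi divergence itself. The bound is uniform in the Hamiltonians, the system size and the contact time, it needs no ultraviolet condition, and both of its coefficients are optimal. In particular, for a hyperbolic-tangent switch of width $w$, the Jarzynski--W\'ojcik relation holds up to its classical error if $w\ge\hbar/(2\pi k_BT_A)$, where $T_A$ is the higher temperature. For any smaller $w$ it can fail by an arbitrarily large factor at arbitrarily weak coupling. The inequality extends to the unbounded couplings of spin-boson models.
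\end{abstract}
\maketitle

\section{Introduction}
When two bodies $A$ and $B$ at temperatures $T_A>T_B$ touch, the heat $Q$ received by $B$ fluctuates. Jarzynski and W\'ojcik \cite{JW} showed that $\langle e^{-\Delta\beta Q}\rangle=1$, where $\Delta\beta=\beta_B-\beta_A$ and $\hbar=k_B=1$. Wei \cite{Wei} extended this to all real $z$ in the form
\begin{equation}\label{wei}
\langle e^{-z\Delta\beta Q}\rangle=e^{(z-1)S_z(\rho\|\rho')},\qquad
S_z(\rho\|\rho')=\frac{\ln\Tr[\rho^z\rho'^{\,1-z}]}{z-1},
\end{equation}
with $\rho$ and $\rho'$ the initial and final states of the pair. Both derivations set the switching work $W$ to zero. If $\Delta\beta Q$ is replaced by the entropy production, Eq.~\eqref{wei} is exact at any coupling \cite{JOPP}, but it then requires the joint statistics of both bodies.

For the heat itself, deviations at finite coupling were studied in Refs.~\cite{AH,Plyukhin}. Andrieux \emph{et al.} \cite{AGMT} argued that a bounded coupling $V$ makes $W$ irrelevant at long times. The closest rigorous work is by Benoist, Panati and Pautrat \cite{BPP}, building on Ref.~\cite{BJPPP}. They proved this for sudden switching under an ultraviolet condition: $e^{aH_A+bH_B}Ve^{-aH_A-bH_B}$ must be bounded, uniformly in the system size, over a region of the $(a,b)$ plane. Without such a condition $W$ can have heavy tails \cite{BPR}. The condition can fail for two-dimensional spin systems when the region is large \cite{Bouch}, and it excludes linear coupling to bosons.

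Here we drop the ultraviolet condition and ask how the accuracy of Eq.~\eqref{wei} depends on the switching. Let the coupling be $f(t)V$ with $\|V\|\le g$. We treat general $f$, but the answer is simplest for
\begin{equation}\label{tanh}
f(t)=F(t)-F(t-\tau),\qquad F(t)=\tfrac12\Big(1+\tanh\frac{t}{2w}\Big),
\end{equation}
a contact of duration $\tau>0$ with edges of width $w$. Our central result is that, for $0\le z\le1$ and $z\beta_A\le2\pi w$, every pair of finite quantum systems obeys
\begin{equation}\label{central}
\Big|\ln\langle e^{-z\Delta\beta Q}\rangle-(z-1)S_z(\rho\|\rho')\Big|
\le 2z\beta_Ag+\frac{z\beta_A}{2\pi w}\,(1-z)S_z(\rho\|\rho').
\end{equation}
For $0<z<1$ neither coefficient can be lowered. The range of $z$ cannot be enlarged: outside it the left side is unbounded at every $g>0$, even among systems with bounded $S_z$. At $z=1$ we obtain a sharp threshold,
\begin{equation}\label{threshold}
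e^{-2\beta_Ag}\le\langle e^{-\Delta\beta Q}\rangle\le e^{2\beta_Ag}
\ \text{ for all systems}
\quad\Longleftrightarrow\quad w\ge\frac{\beta_A}{2\pi}.
\end{equation}

We recall the classical case first, as a benchmark. We then derive the quantum relation and prove its optimality. Throughout we write
\begin{equation}
K(z)=\ln\langle e^{-z\Delta\beta Q}\rangle,\qquad
R(z)=-\ln\Tr[\rho^z\rho'^{\,1-z}]=(1-z)S_z(\rho\|\rho'),
\end{equation}
so that Eq.~\eqref{wei} reads $K+R=0$. Note that $R\ge0$ on $[0,1]$, $R\le0$ elsewhere, and $R(1)=0$.

\section{Finite Coupling in Classical Systems}
\subsection{Distribution of Heat and Work}
Let $|V|\le g$, and let $f$ have finite total variation $\operatorname{Var}f$ and vanish outside a finite interval. A phase-space point $X_0$ is drawn from $\rho\propto e^{-\beta_AH_A-\beta_BH_B}$ and is carried to $X_1$ by the Hamiltonian $H_A+H_B+f(t)V$. The heat $Q$ is the change of $H_B$, and the work $W$ is the change of $H_0=H_A+H_B$. The entropy production $\sigma=\ln[\rho(X_0)/\rho(X_1)]$ satisfies
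\begin{equation}\label{split}
\sigma=\Delta\beta\,Q+\beta_AW .
\end{equation}

\subsection{Relation to the R\'enyi Divergences}
By Liouville's theorem $\langle e^{-z\sigma}\rangle=\int\rho^z\rho'^{\,1-z}dX=e^{-R(z)}$. Moreover $W=\int V(X_t)\,df(t)$, so $|W|\le g\operatorname{Var}f$ on every trajectory. Hence, for all real $z$,
\begin{equation}\label{classical}
|K(z)+R(z)|\le|z|\beta_A\,g\operatorname{Var}f .
\end{equation}
This bound is known \cite{BPR,BPP}. For a single on--off cycle it equals the first term of Eq.~\eqref{central}, however fast the switching is.

\section{Finite Coupling in Quantum Systems}
\subsection{Distribution of Heat and Work}
Except in Sec.~\ref{bosons}, $A$ and $B$ have finite but arbitrary dimension. The process has three steps.\\
1.~The state $\rho\propto e^{-\beta_AH_A}\otimes e^{-\beta_BH_B}$ is prepared and both energies are measured. The joint eigenstate $|n\rangle$, with total energy $E_n$, has probability $p_n$.\\
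2.~The pair evolves under $H_0+f(t)V$. In the interaction picture the propagator is $U=U[f]$, where for any complex integrable $\lambda$
\begin{equation}
U[\lambda]=\mathcal T\exp\Big[-i\int_{-\infty}^{\infty}\lambda(t)V(t)\,dt\Big],\qquad V(t)=e^{iH_0t}Ve^{-iH_0t}.
\end{equation}
3.~Both energies are measured again. The outcome $(n,m)$ has probability $p_n|U_{mn}|^2$.

We set $Q=E_{m,B}-E_{n,B}$, $W=E_m-E_n$, $\sigma=\ln(p_n/p_m)$ and $\rho'=U\rho U^\dagger$. Free evolution does not change $S_z$, so the protocol of Ref.~\cite{Wei} is the case $f=1_{[0,\tau]}$. Equation~\eqref{split} still holds, and \cite{JOPP}
\begin{equation}\label{sigma}
\langle e^{-z\sigma}\rangle=\sum_{m,n}p_n^{1-z}p_m^z|U_{mn}|^2=e^{-R(z)} .
\end{equation}

We assume that $f$ is real, that $\int f\neq0$, and that $|f(t)|\le Ce^{-\kappa|t|}$ for some $\kappa>0$. Let $r_f\in[0,\infty]$ be the supremum of the $r$ for which $f$ has a bounded holomorphic extension to $|\im t|<r$. Compactly supported switches have $r_f=0$, and Eq.~\eqref{tanh} has $r_f=\pi w$.

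For $0<r'<r_f$, apply the Phragm\'en--Lindel\"of principle on $0\le\im t\le r'$ to $f(t)\exp[\pm\kappa(t+it^2/2r')]$. Together with reflection in the real axis, this gives $|f(x+iy)|\le C'e^{-\kappa|x|(1-|y|/r')}$ for $|y|\le r'$. Therefore $s\mapsto f(\cdot-s)$ is a holomorphic $L^1$-valued function on $|\im s|<r_f$, and
\begin{equation}
\ell(r)=\int_{-\infty}^{\infty}|\im f(t+ir)|\,dt
\end{equation}
is finite, continuous and even for $|r|<r_f$.

\subsection{Exponential Moments of the Work}
Deforming the time axis into the complex plane is a standard device in adiabatic theory \cite{HP,JP}. We apply it to the whole propagator, so that no spectral gap is needed. For real $s$ a change of variables gives $e^{iH_0s}Ue^{-iH_0s}=U[f(\cdot-s)]$. The Dyson series makes $U[\lambda]$ an entire function on $L^1$, so both sides are holomorphic for $|\im s|<r_f$. Setting $s=-iy$,
\begin{equation}\label{shift}
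e^{yH_0}Ue^{-yH_0}=U[f(\cdot+iy)]\equiv U_y,\qquad |y|<r_f .
\end{equation}
Consequently
\begin{equation}\label{moments}
\langle e^{2yW}\rangle=\Tr[\rho\,U_y^\dagger U_y],\qquad
\langle e^{-\sigma+2yW}\rangle=\Tr[\rho\,U_yU_y^\dagger].
\end{equation}
A solution of $i\dot\chi=\lambda(t)V(t)\chi$ satisfies $\frac{d}{dt}\|\chi\|^2=2\im\lambda\,\langle\chi|V(t)|\chi\rangle\le2g|\im\lambda|\,\|\chi\|^2$. Hence $\|U_y\|\le e^{g\ell(y)}$, and for $0<r<r_f$
\begin{equation}\label{H}
\langle e^{\pm2rW}\rangle\le e^{\Lambda},\qquad
\langle e^{-\sigma\pm2rW}\rangle\le e^{\Lambda},
\end{equation}
with $\Lambda=2g\ell(r)$.

\subsection{Relation to the R\'enyi Divergences}\label{relation}
Fix $0\le z\le1$ and assume only Eq.~\eqref{H}, for some $r>0$ and $\Lambda$. The function $\psi(s)=\ln\langle e^{-z\sigma+sW}\rangle$ is convex. Equations~\eqref{split} and \eqref{sigma} give $\psi(0)=-R(z)$ and $\psi(z\beta_A)=K(z)$. Since $e^{-z\sigma}\le1-z+ze^{-\sigma}$, Eq.~\eqref{H} gives $\psi(\pm2r)\le\Lambda$. If $\theta=z\beta_A/2r\le1$, convexity yields
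\begin{equation}
-\theta\,[\psi(-2r)-\psi(0)]\le\psi(z\beta_A)-\psi(0)\le\theta\,[\psi(2r)-\psi(0)] .
\end{equation}
Both brackets are at most $\Lambda+R(z)$. We have thus proved
\begin{equation}\label{main}
\boxed{\;|K(z)+R(z)|\le\theta\,[R(z)+\Lambda],\qquad \theta=\frac{z\beta_A}{2r}\le1,\quad 0\le z\le1.\;}
\end{equation}
For every bounded coupling and every $r<r_f$, this holds with $\Lambda=2g\ell(r)$.

For the switch \eqref{tanh} and $0<r<\pi w$,
\begin{equation}
\im F(t+ir)=\frac{\sin(r/w)}{2[\cosh(t/w)+\cos(r/w)]}>0 .
\end{equation}
The integral over $t$ equals $r$, because it vanishes at $r=0$ and its $r$-derivative is $\re\int F'(t+ir)\,dt=1$. Hence $\ell(r)\le2r$ for all $\tau$, and $\ell(r)\to2r$ as $\tau\to\infty$. Letting $r\uparrow\pi w$ in Eq.~\eqref{main} proves Eq.~\eqref{central} for $z\beta_A<2\pi w$. The endpoint follows by continuity in $z$.

Some comments on Eq.~\eqref{main} follow.

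1.~\emph{Weak coupling.} Let $0\le z\le1$ and $y=z\beta_A/2<r_f$. Equation~\eqref{shift} gives an exact form of Eq.~\eqref{wei} at any coupling,
\begin{equation}
\langle e^{-z\Delta\beta Q}\rangle=\Tr[\rho^zU_y\rho^{1-z}U_y^\dagger].
\end{equation}
The expression $(\Tr[\rho^zX\rho^{1-z}X^\dagger])^{1/2}$ is a norm on operators $X$. It is at most $\|X\|$, since $p_n^{1-z}p_m^z\le(1-z)p_n+zp_m$. Expanding $U_y$ around the unitary evolution $U$ therefore gives
\begin{equation}\label{weak}
\big|e^{K(z)/2}-e^{-R(z)/2}\big|\le\|U_y-U\|\le\exp\Big[g\int|f(t+iy)-f(t)|\,dt\Big]-1 .
\end{equation}
For the switch \eqref{tanh} the integral is bounded independently of $\tau$. So Eq.~\eqref{wei} is recovered as $g\to0$, uniformly in the systems and in $\tau$.

2.~\emph{All real orders.} Let $z$ be real and $\theta=|z|\beta_A/2r<1$, and let $\pm$ be the sign of $z$. Write $e^{-z\Delta\beta Q}=e^{-z\sigma}(e^{\pm2rW})^\theta$ and $e^{-z\sigma}=e^{-z\Delta\beta Q}(e^{\mp2rW})^\theta$. H\"older's inequality gives
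\begin{equation}\label{allz}
-(1+\theta)R\Big(\frac{z}{1+\theta}\Big)-\theta\Lambda\le K(z)\le-(1-\theta)R\Big(\frac{z}{1-\theta}\Big)+\theta\Lambda .
\end{equation}
Section~\ref{optimal} shows that outside $[0,1]$ no upper bound is possible without changing the order.

3.~\emph{Moments.} For the switch \eqref{tanh}, Eq.~\eqref{H} and Markov's inequality give $P(|W|>2g+x)\le2e^{-2\pi wx}$. Minkowski's inequality then gives, for $k=1,2,\dots$,
\begin{equation}
\Big|\Delta\beta\langle|Q|^k\rangle^{1/k}-\langle|\sigma|^k\rangle^{1/k}\Big|\le\beta_A\Big[2g+\frac{(2\,k!)^{1/k}}{2\pi w}\Big].
\end{equation}
The distribution of $\sigma$ is fixed by the R\'enyi divergences through Eq.~\eqref{sigma}.

4.~\emph{Sudden switching.} For $f=1_{[0,\tau]}$, the estimate of Ref.~\cite{BJPPP} gives $\|e^{\pm rH_0}Ue^{\mp rH_0}\|\le e^{\Lambda/2}$ with $\Lambda=4r\max_{|y|\le r}\|e^{yH_0}Ve^{-yH_0}\|$. Equation~\eqref{main} then holds with this $\Lambda$. It needs regularity along $H_0$ only, and places no condition on $T_B$.

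5.~\emph{Heat measured on $A$.} If $Q$ is defined as the energy lost by $A$, then $\sigma=\Delta\beta Q+\beta_BW$, and the bounds above hold with $\beta_B$ in place of $\beta_A$.

\subsection{Unbounded Couplings to Bosons}\label{bosons}
Now let each body consist of a finite-dimensional part and finitely many free oscillators of positive frequency. Let $V=\sum_aS_a\phi_a$ be a finite sum. The $S_a$ are Hermitian operators on the finite-dimensional parts with $\|S_a\|\le1$, and the $\phi_a$ are Hermitian and linear in the creation and annihilation operators. Put $C_{ab}(t)=\Tr[\rho\,\phi_a(t)\phi_b]$ and $\gamma(t)=\sum_{ab}|C_{ab}(t)|$. The function $\gamma$ is bounded and even.

On a state with $q$ quanta, the $k$th Dyson term has norm at most $(\mathrm{const}\,\|\lambda\|_1)^k\sqrt{(q+k)!/q!}\,/k!$. Since $q$ has exponential tails in $\rho$, the series for $U[\lambda]\rho^{1/2}$ and $U[\lambda]^\dagger\rho^{1/2}$ converge absolutely in Hilbert--Schmidt norm. Hence Eq.~\eqref{shift} holds for every matrix element, and Eq.~\eqref{moments} remains valid.

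To bound the traces we adapt the comparison of influence functionals in Refs.~\cite{MSHP,LL}, which treat changes of the bath correlation function. Take $\lambda=f(\cdot\pm ir)$ with $0<r<r_f$. On the closed time contour $\mathcal C$, put $\mu=\lambda$ on the forward branch and $\mu=-\bar\lambda$ on the return branch. Wick's theorem gives
\begin{equation}
\Tr[\rho\,U[\lambda]^\dagger U[\lambda]]=\Tr[\rho\,\mathcal T_{\mathcal C}e^{-\Phi[\mu]}],\qquad
\Phi[\mu]=\frac12\sum_{ab}\iint\mu(t)\mu(t')\,C^{\mathcal C}_{ab}(t,t')\,S_a(t)S_b(t')\,dt\,dt'.
\end{equation}
Each integral runs over both branches, and the contour-ordered correlation function has modulus $|C_{ab}(t-t')|$. Let $\mu_0=\re\mu$. Under $\mathcal T_{\mathcal C}$, expand
\[
e^{-\Phi[\mu]}=\sum_{k\ge0}\frac{(\Phi[\mu_0]-\Phi[\mu])^k}{k!}\,e^{-\Phi[\mu_0]} .
\]
These rearrangements converge absolutely because $\gamma$ is bounded and $\lambda\in L^1$.

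The $k$th term is an integral of quantities $\Tr[\rho\,\mathcal T_{\mathcal C}S_{a_1}(t_1)\cdots S_{a_{2k}}(t_{2k})e^{-\Phi[\mu_0]}]$. By Wick's theorem read backwards, each of them is the expectation of a product of $2k$ operators $S_a$ and of propagators with the real coupling $\re\lambda$. Those propagators are unitary, so each quantity has modulus at most one. On each of the four pairs of branches,
\[
|\mu(t)\mu(t')-\mu_0(t)\mu_0(t')|\le|\im\lambda(t)|\,|\lambda(t')|+|\lambda(t)|\,|\im\lambda(t')| .
\]
Summing over $k$ bounds the trace by $e^\Lambda$, where
\begin{equation}\label{boson}
\Lambda=4\iint|\im f(t+ir)|\,\gamma(t-t')\,|f(t'+ir)|\,dt\,dt' .
\end{equation}
Reversing the contour gives the same bound for $\Tr[\rho\,U[\lambda]U[\lambda]^\dagger]$. Thus Eqs.~\eqref{H}, \eqref{main} and \eqref{allz} hold for spin-boson models at any coupling, with $\Lambda$ from Eq.~\eqref{boson}.

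Suppose that in a continuum limit $\gamma$ converges pointwise and boundedly to an integrable $\gamma_\infty$, as for Ohmic baths with an exponential cutoff. Then the limit of $\Lambda$ is at most $4\ell(r)\|\gamma_\infty\|_1\sup_t|f(t+ir)|$. For the switch \eqref{tanh} this is bounded independently of $\tau$.

\section{Optimality of the Relation}\label{optimal}
Fix $f$ and $T_A>T_B$. All suprema over systems below run over finite-dimensional $(H_A,H_B,V)$ with $\|V\|\le g$. For $r>0$ and $\theta=z\beta_A/2r$, define
\begin{equation}
\Gamma_\pm(g)=\sup\big\{\pm[K(z)+R(z)]-\theta R(z)\big\},\qquad g_0=\frac{2\pi}{3|\int f|}.
\end{equation}
Equation~\eqref{main} says that $\Gamma_\pm(g)\le2\theta g\ell(r)$ when $z\beta_A/2\le r<r_f$. We prove four converse statements.\\
(a) If $0<z<1$ and $z\beta_A/2\le r<r_f$, then $\Gamma_\pm(g)/g\to2\theta\ell(r)$ as $g\to\infty$. If $\beta_A/2<r_f$, then also $g^{-1}\sup K(1)\to2\ell(\beta_A/2)$.\\
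(b) If $0<z<1$, $r>r_f$ and $g>g_0$, then $\Gamma_\pm(g)=\infty$.\\
(c) If $z\beta_A>2r_f$ and $g>0$, then $K(z)$ is unbounded above among systems with $\rho'=\rho$.\\
(d) If $z\notin[0,1]$ and $g>0$, then $K(z)$ is unbounded above among systems with $|R(z)|\le\ln3$.

\subsection{Extremal Transition Amplitudes}
Let $h$ and $v$ be Hermitian matrices with $\|v\|\le g$, and let $u$ be the interaction-picture propagator of $h+f(t)v$. Let $|0\rangle$ and $|1\rangle$ be eigenvectors of $h$ whose energies differ by $\Omega=e_1-e_0\ne0$. Define
\begin{equation}
\mathcal A(g,r)=\sup|u_{10}|\,e^{r|\Omega|},
\end{equation}
the supremum being over all such data. Replacing $(h,v)$ by $(-\bar h,-\bar v)$ conjugates $u$, so we may prescribe the sign of $\Omega$.

\emph{Beyond the strip.} Let $r>r_f$ and $g>0$, and choose $r_f<r'<r$. The transform $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ satisfies $|\hat f(\omega)|\ge e^{-r'\omega}$ along some sequence $\omega\to\infty$. Otherwise Fourier inversion would give $r_f\ge r'$. Take
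\begin{equation}\label{qubit}
h=\omega|1\rangle\langle1|,\qquad v=\epsilon\,(|0\rangle\langle1|+|1\rangle\langle0|),\qquad -g\le\epsilon\le g .
\end{equation}
Then $u_{10}=-i\epsilon\hat f(\omega)+O(\epsilon^2)$. The Taylor polynomial $P$ of $u_{10}$ in $\epsilon$, of degree $M=\lceil\omega\rceil$, differs from $u_{10}$ by at most $\delta_M=\sum_{k>M}(g\|f\|_1)^k/k!$. Bernstein's inequality for polynomials of degree $M$ states that $g|P'(0)|\le M\max_{[-g,g]}|P|$. Hence $\max_\epsilon|u_{10}|\ge g|\hat f(\omega)|/M-\delta_M$. Since $\delta_M$ decays faster than any exponential,
\begin{equation}\label{outside}
\mathcal A(g,r)=\infty\qquad(r>r_f,\ g>0),
\end{equation}
and the two-level systems \eqref{qubit} suffice for this.

\emph{Inside the strip.} Let $0<r'<r<r_f$. We have $\ell(r')>0$, since otherwise $\sinh(\omega r')\hat f(\omega)$ would vanish identically. Fix $0<\delta<\ell(r')$, and choose $\omega>0$ so small that $\int_{|t|>\pi/\omega}|\im f(t+ir')|\,dt<\delta/2$. On the circle take $h=-i\omega\partial_\varphi$. Let $v$ be multiplication by the $2\pi$-periodic function defined by $v(\omega t)=g\operatorname{sgn}\im f(t+ir')$ for $|t|<\pi/\omega$. Then $u$ is multiplication by
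\begin{equation}
u(\varphi)=\exp\Big[-i\int f(t-\varphi/\omega)\,v(\omega t)\,dt\Big]=\sum_{j\in\mathbb Z}u_je^{ij\varphi},
\end{equation}
and $u_j$ is the amplitude for going from energy $0$ to energy $j\omega$. This function is holomorphic for $|\im\varphi|<\omega r_f$. At $\varphi=-i\omega r'$ we find
\begin{equation}
e^{g[\ell(r')-\delta]}\le|u(-i\omega r')|\le\sum_j|u_j|e^{j\omega r'}\le\coth\frac{\omega(r-r')}{2}\;\sup_j|u_j|e^{|j|\omega r}.
\end{equation}
Here $\omega$ does not depend on $g$. For large $g$ the supremum exceeds one, so it does not come from $j=0$.

Now compress $h$ and $v$ to $|j|\le j_{\max}$. The compressions of $v$ have norm at most $g$ and converge strongly. By dominated convergence in the Dyson series, each amplitude tends to $u_j$. Letting $g\to\infty$, and then $\delta\to0$ and $r'\to r$, we conclude that
\begin{equation}\label{inside}
\liminf_{g\to\infty}g^{-1}\ln\mathcal A(g,r)\ge\ell(r)\qquad(0<r<r_f).
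\end{equation}

\subsection{Heat Exchange between Degenerate Two-Level Bodies}\label{pair}
Given $\omega>0$ and $\sigma_0\ge0$, put $x=(\omega+\sigma_0T_B)/(T_A-T_B)$ and $D=\lceil e^x\rceil$. Let $A_1$ and $B_1$ each have a ground state $|o\rangle$ of zero energy and $D$ degenerate excited states $|i\rangle$. The excited energies are $xT_A$ and $(x+\sigma_0)T_B$, respectively.

The transition $|o,i\rangle\to|i,o\rangle$ has $W=\omega$ and $\sigma=-\sigma_0$. For $\sigma_0=0$ it is a refrigeration step at the Carnot efficiency. With $\xi=De^{-x}\in[1,2]$, the states $|i,o\rangle$ have total probability
\begin{equation}
c=\frac{\xi}{(1+\xi)(1+\xi e^{-\sigma_0})}\ge\frac29 ,
\end{equation}
and the states $|o,i\rangle$ have total probability $ce^{-\sigma_0}$.

Take $V=\epsilon\sum_i(|i,o\rangle\langle o,i|+|o,i\rangle\langle i,o|)$. The dynamics consists of $D$ copies of Eq.~\eqref{qubit}, each with transition probability $p=|u_{10}|^2=|u_{01}|^2$. Hence
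\begin{equation}\label{pairbounds}
e^{K(z)}\ge cp\,\big[e^{(z-1)\sigma_0+z\beta_A\omega}+e^{-z\sigma_0-z\beta_A\omega}\big],\qquad
e^{-R(z)}\le1+cp\,\big[e^{(z-1)\sigma_0}+e^{-z\sigma_0}\big].
\end{equation}

To prove (c), take $\sigma_0=0$. Then $V$ commutes with $\rho$, so $\rho'=\rho$. Also $e^{K(z)}\ge\frac29|u_{10}|^2e^{z\beta_A\omega}$, which is unbounded by Eq.~\eqref{outside} with $r=z\beta_A/2$.

To prove (d), note that $\hat f$ is real analytic and not identically zero. So there are arbitrarily large $\omega$ with $\hat f(\omega)\ne0$, and for these $p>0$ when $\epsilon\neq0$ is small. Put $\zeta=\max(z-1,-z)>0$ and choose $\sigma_0$ so that $pe^{\zeta\sigma_0}=1$. Equation~\eqref{pairbounds} gives $1\le e^{-R(z)}\le3$ and $e^{K(z)}\ge\frac29e^{|z|\beta_A\omega}$, which is unbounded.

\subsection{Isolating a Single Transition}
To prove (a) and (b), we build systems in which one prescribed amplitude controls both $K$ and $R$. Start from $d\times d$ matrices $(h,v)$ with $u_{10}\ne0$ and $\Omega\ne0$. Take the bodies $A_1,B_1$ of Sec.~\ref{pair} with $\omega=|\Omega|$ and $\sigma_0=0$. Call the states $|i,o\rangle$ and $|o,i\rangle$ by the names $|a_i\rangle$ and $|b_i\rangle$, ordered so that $E(b_i)-E(a_i)=\Omega$. The remaining $D^2+1$ product basis states will be called idle.

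Let $L$ be large and $N=\lceil e^{(\beta_A+\beta_B)L/2}\rceil$. Add to $A$ a factor $A_2$ with a ground state $|o\rangle$ of zero energy and $N$ states $|\nu\rangle$ of energy $L$. Add to $B$ a factor $B_2$ with a ground state $|o\rangle$ of zero energy and $N[D(3d-2)+2(D^2+1)]$ excited states. Their energies, fixed below, will be $L+O(1)$.

Call a product basis state \emph{typical} if $A_2$ is excited and $B_2$ is in its ground state. Because $\beta_A<\beta_B$, the other states have total probability $\eta=O(e^{-\Delta\beta L/2})$. Call a state \emph{spare} if $B_2$ is excited and $A_1,B_1,A_2$ are in their ground states. The energy of each spare state can be chosen freely.

We form mutually orthogonal blocks of two kinds, using each spare state once.\\
1.~For each $(i,\nu)$, take a block $\mathbb C^d\otimes\mathbb C^3$ whose basis vectors $|0,0\rangle$ and $|1,0\rangle$ are the typical states $|a_i,\nu,o\rangle$ and $|b_i,\nu,o\rangle$. The other $3d-2$ basis vectors are spare states, with energies chosen so that $H_0=h\otimes1+\mathrm{const}$ on the block.\\
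2.~For each idle state and each $\nu$, take a block $\mathbb C^3$ whose basis consists of the corresponding typical state and two spare states of the same energy.

Let $J$ be the cyclic shift on $\mathbb C^3$. Its eigenvalues are the cube roots of unity, so there is a Hermitian function $G$ of $J$ with $e^{-iG\int f}=J^{-1}$ and $\|G\|=g_0$. Put $Y=|1\rangle\langle1|\otimes J+(1-|1\rangle\langle1|)\otimes1$. Define
\begin{equation}
V=Y(v\otimes1)Y^\dagger+1\otimes G
\end{equation}
on blocks of the first kind, $V=G$ on blocks of the second kind, and $V=0$ elsewhere. Then $\|V\|\le\|v\|+g_0$.

On a block of the first kind, $Y$ commutes with $H_0$, and $1\otimes G$ commutes with $H_0$, $Y$ and $v\otimes1$. Hence $U=(1\otimes J^{-1})Y(u\otimes1)Y^\dagger$, that is,
\begin{equation}
\langle k'|U|k\rangle=u_{k'k}\,J^{\,\delta_{k'1}-\delta_{k1}-1}.
\end{equation}
On a block of the second kind $U=J^{-1}$. The matrices $J^{-1}$ and $J^{-2}$ have zero diagonal. So the only nonzero elements of $U$ between typical states belong to the transitions $|a_i,\nu,o\rangle\to|b_i,\nu,o\rangle$. These have amplitude $u_{10}$, work $W=\Omega$ and entropy production $\sigma=0$. Their total probability is $c(1-\eta)|u_{10}|^2$.

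Now let $0<z<1$. By H\"older's inequality and unitarity, the terms of Eq.~\eqref{sigma} in which $n$ is not typical sum to at most $\eta^{1-z}$. Those in which $m$ is not typical sum to at most $\eta^z$. On every possible outcome $|W|\le2\|h\|$, so these terms also tend to zero in $\langle e^{-z\sigma+z\beta_AW}\rangle$. As $L\to\infty$ we therefore have
\begin{equation}
e^{-R(z)}\to c|u_{10}|^2,\qquad e^{K(z)}\to c|u_{10}|^2e^{z\beta_A\Omega}.
\end{equation}
Choosing the sign of $\Omega$ and using $z\beta_A=2r\theta$, we obtain
\begin{equation}\label{reduction}
\Gamma_\pm(g)\ge\theta\Big[2\ln\mathcal A(g-g_0,r)+\ln\frac29\Big]\qquad(g>g_0).
\end{equation}
At $z=1$, keeping only the typical terms gives $\sup K(1)\ge2\ln\mathcal A(g-g_0,\beta_A/2)+\ln\frac29$. Statement (a) now follows from Eqs.~\eqref{inside} and \eqref{main}, and statement (b) follows from Eq.~\eqref{outside}.

Three consequences deserve mention.

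1.~Both coefficients in Eq.~\eqref{central} are optimal for $0<z<1$. For the switch \eqref{tanh}, $g_0=2\pi/3\tau$. By (b), the coefficient $z\beta_A/2\pi w$ cannot be lowered once $g\tau>2\pi/3$, whatever constant is added. If $2z\beta_Ag$ could be replaced by $\alpha g$, then Eqs.~\eqref{inside} and \eqref{reduction} would give $\alpha\ge z\beta_A\ell(r)/r$ for every $r<\pi w$. The right side tends to $2z\beta_A$ as $\tau\to\infty$.

2.~Equation~\eqref{central} and statement (c) at $z=1$ prove the threshold \eqref{threshold}. For $T_A=50$\,mK the critical width is about $24$\,ps.

3.~Equation~\eqref{weak} and statements (c) and (d) classify the weak-coupling limit. For $z\ne0$, Eq.~\eqref{wei} holds uniformly over all systems as $g\to0$ if $0<z\le1$ and $z\beta_A<2r_f$. It does not if $z\notin[0,1]$ or $z\beta_A>2r_f$.

\section{Summary}
We have replaced the assumption of negligible switching work in the heat--R\'enyi identity by an inequality valid at any coupling strength. For bounded couplings the error is controlled by $\|V\|$ and by the continuation of the switching function to complex times, and no other property of the two bodies enters. The inequality is optimal, and it places the limit of validity of the exchange fluctuation theorem at the switching time $\hbar/(2\pi k_BT_A)$ for the switch \eqref{tanh}. It also covers linear couplings to bosonic reservoirs.

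The optimality statements concern the class of all bounded couplings. The extremal systems are highly degenerate, and particular models can do better. For instance, under the ultraviolet condition of Ref.~\cite{BPP} no error proportional to $S_z$ survives at long times. We have not decided whether local lattice Hamiltonians can saturate Eq.~\eqref{main}, whether the constant in Eq.~\eqref{boson} is optimal, or what happens for a general switch on the borderline $z\beta_A=2r_f$.

\begin{thebibliography}{99}
\bibitem{JW} C. Jarzynski and D. K. W\'ojcik, Phys. Rev. Lett. \textbf{92}, 230602 (2004).
\bibitem{Wei} B.-B. Wei, \emph{Relations between heat exchange and R\'enyi divergences}, arXiv:1711.05383.
\bibitem{JOPP} V. Jak\v si\'c, Y. Ogata, Y. Pautrat, and C.-A. Pillet, \emph{Entropic fluctuations in quantum statistical mechanics. An introduction}, arXiv:1106.3786.
\bibitem{AH} S. Akagawa and N. Hatano, \emph{The exchange fluctuation theorem in quantum mechanics}, arXiv:0904.1443.
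\bibitem{Plyukhin} A. V. Plyukhin, \emph{Heat exchange for oscillator strongly coupled to thermal bath}, arXiv:2411.10146.
\bibitem{AGMT} D. Andrieux, P. Gaspard, T. Monnai, and S. Tasaki, New J. Phys. \textbf{11}, 043014 (2009).
\bibitem{BPP} T. Benoist, A. Panati, and Y. Pautrat, \emph{Heat conservation and fluctuations between quantum reservoirs in the two-time measurement picture}, arXiv:1810.09999.
\bibitem{BJPPP} T. Benoist, V. Jak\v si\'c, A. Panati, Y. Pautrat, and C.-A. Pillet, \emph{Full statistics of energy conservation in two times measurement protocols}, arXiv:1503.07333.
\bibitem{BPR} T. Benoist, A. Panati, and R. Raqu\'epas, \emph{Control of fluctuations and heavy tails for heat variation in the two-time measurement framework}, arXiv:1802.02073.
\bibitem{Bouch} G. Bouch, \emph{Complex-time singularity and locality estimates for quantum lattice systems}, arXiv:1011.1875.
\bibitem{HP} J.-T. Hwang and P. Pechukas, J. Chem. Phys. \textbf{67}, 4640 (1977).
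\bibitem{JP} A. Joye and Ch.-Ed. Pfister, Commun. Math. Phys. \textbf{140}, 15 (1991).
\bibitem{MSHP} F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, \emph{Open systems with error bounds: spin boson model with spectral density variations}, arXiv:1611.03377.
\bibitem{LL} K. Liu and J. Lu, \emph{Error bounds for open quantum systems with harmonic bosonic bath}, arXiv:2408.04009.
\end{thebibliography}
\end{document}
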